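# A first-order proof of the Frobenius rate for the graphical lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothman, Bickel, Levina and Zhu proved that the $\ell_1$-penalized Gaussian likelihood estimator of a precision matrix has Frobenius error $O_P(\sqrt{(p+s)\log p/n})$. We give a short, self-contained proof. Its deterministic part uses only the first-order optimality condition, the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$, and elementary norm inequalities. It needs no Taylor expansion, Hessian, cone condition or localization. The proof also gives the smallest admissible constant in the penalty.

## 1. The theorem

Let $X_1,\dots,X_n$ be i.i.d. $N(0,\Sigma_0)$ vectors in $\mathbb R^p$, with $n,p\ge2$. Write $\Sigma_0=(\sigma_{ij})$, $\Omega_0=\Sigma_0^{-1}$, and
$$\hat\Sigma=(\hat\sigma_{ij})=\frac1n\sum_{l=1}^n(X_l-\bar X)(X_l-\bar X)^T .$$
For $\lambda>0$, the graphical lasso, called SPICE in [1], is
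$$\hat\Omega=\arg\min_{\Omega\succ0}\Big\{\operatorname{tr}(\hat\Sigma\Omega)-\log\det\Omega+\lambda\sum_{i\ne j}|\Omega_{ij}|\Big\}.\tag{1}$$
The minimizer exists and is unique almost surely. The standard argument is in the appendix.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\cdot|_\infty$ for the largest absolute entry. The assumptions are those of [1]:

**(A)** $\Omega_0$ has at most $s$ nonzero off-diagonal entries, and the eigenvalues of $\Sigma_0$ lie in a fixed interval $[\underline k,\bar k]\subset(0,\infty)$.

The quantities $p$, $s$, $\Sigma_0$ and $\lambda$ may depend on $n$. Put
$$\delta=\sqrt{\frac{\log p}{n}},\qquad r_n=\sqrt{p+s}\;\delta .$$

**Theorem 1.** *Assume (A), $r_n\to0$, and $\sqrt2\,\bar k\,\delta\le\lambda=O(\delta)$. Then*
$$\|\hat\Omega-\Omega_0\|_F=O_P\left(\sqrt{\frac{(p+s)\log p}{n}}\right).$$

This is Theorem 1 of [1] at full strength. The printed statement there says only $\lambda\asymp\delta$. Its proof also assumes that $r_n\to0$, when it defines $r_n$, and that $\lambda/\delta$ is a sufficiently large constant, in its equation (15). Section 4 shows that the statement is false if either condition is omitted.

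## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [1] expands $\log\det$ to second order and bounds the eigenvalues of an integral of Kronecker products. It shows that the objective on a small sphere around $\Omega_0$ exceeds its value at the centre, and uses convexity to trap the minimizer inside. Its concentration lemma is quoted from elsewhere. This argument remains in use; see, for example, [15].

The most streamlined proofs I know use restricted strong convexity, as in Negahban, Ravikumar, Wainwright and Yu [2] and Wainwright [3, Chapter 11]. They bound the Hessian below on a ball and invoke a general theorem that supplies the cone and localization arguments. Loh and Wainwright [4] work from stationarity, with separate curvature conditions inside and outside a ball. Other treatments are given by Janková and van de Geer [5] and Rigollet and Hütter [6].

The closest precedent is Huang and Zhang [7, Lemma 1]. They use the optimality condition to bound a symmetrized Bregman divergence, and inequality (4) below is a case of their basic inequality. Their graphical lasso example deduces consistency. Their general fast rates go through an invertibility factor on the intersection of a cone and a ball. Soloff, Guntuboyina and Jordan [8] use the same divergence for a sign-constrained estimator. They note that it is equivalent to the squared Frobenius distance when both matrices have bounded spectra.

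**The simplification.** The curvature of $-\log\det$ vanishes at infinity, which is why the usual proofs first confine $\hat\Omega$ to a neighbourhood of $\Omega_0$. This step can be skipped. An exact identity bounds the error by a small multiple of $\|\hat\Omega\|$. That norm appears only to the *first* power, so the triangle inequality removes it. Bounding the Hessian by its worst value between $\Omega_0$ and $\hat\Omega$ gives the second power, which cannot be removed in this way.

**What is new.** The ingredients are elementary and individually known. To my knowledge, the following are new.

1. The proof of Theorem 1 through Lemma 1, an inequality valid for every data set and every $\lambda>0$. Section 3 contains the whole proof, including the tail bound.
2. The exact penalty threshold $\sqrt2\,\bar k$, and an example showing that $r_n\to0$ cannot be weakened to $r_n=O(1)$ (Section 4). For the lasso, penalties below the maximal noise level were studied by Sun and Zhang [10] and Bellec [11].

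Section 5 derives the operator-norm theorem of [1] from the same two lemmas. It also shows that the unmodified estimator (1) attains that rate. Sections 4 and 5 are not needed for Theorem 1.

## 3. The proof

Throughout, let
$$\Delta=\hat\Omega-\Omega_0,\qquad W=\hat\Omega^{-1},\qquad N=\hat\Sigma-\Sigma_0 .$$
The smooth part of (1) has gradient $\hat\Sigma-\Omega^{-1}$. Varying one symmetric pair of entries at a time gives the usual optimality condition
$$W=\hat\Sigma+\lambda Z,\qquad Z_{ii}=0,\qquad |Z_{ij}|\le1,\qquad Z_{ij}\hat\Omega_{ij}=|\hat\Omega_{ij}|\quad(i\ne j).\tag{2}$$

### 3.1 The deterministic bound

**Lemma 1.** *Let*
$$T=\{(i,j):(\Omega_0)_{ij}\neq0\ \text{ or }\ |N_{ij}|>\lambda\},\qquad \eta=(\lambda+|N|_\infty)\sqrt{|T|}.$$
*Then*
$$\|\Delta\|_F\le\eta\,\|\Omega_0\|\,\|\hat\Omega\|.\tag{3}$$
*In particular, if $\eta\|\Omega_0\|\le\frac12$, then $\|\Delta\|_F\le2\eta\|\Omega_0\|^2$.*

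*Proof.* Let $G=\Sigma_0-W$. We evaluate $\operatorname{tr}(G\Delta)$ in two ways.

First, (2) gives $G=-N-\lambda Z$. If $(i,j)\notin T$, then $i\ne j$ and $\Delta_{ij}=\hat\Omega_{ij}$, so
$$G_{ij}\Delta_{ij}=-N_{ij}\hat\Omega_{ij}-\lambda|\hat\Omega_{ij}|\le0 .$$
Dropping these terms and applying Cauchy–Schwarz,
$$\operatorname{tr}(G\Delta)\le\sum_{(i,j)\in T}G_{ij}\Delta_{ij}\le\eta\,\|\Delta\|_F.\tag{4}$$

Second, $G=\Sigma_0\Delta W$, so
$$\operatorname{tr}(G\Delta)=\big\|\Sigma_0^{1/2}\Delta W^{1/2}\big\|_F^2\ \ge\ \frac{\|\Delta\|_F^2}{\|\Omega_0\|\,\|\hat\Omega\|}.\tag{5}$$
The inequality holds because $\Delta=\Omega_0^{1/2}\big(\Sigma_0^{1/2}\Delta W^{1/2}\big)\hat\Omega^{1/2}$.

Together, (4) and (5) give (3). For the last claim, insert $\|\hat\Omega\|\le\|\Omega_0\|+\|\Delta\|_F$ in (3) and rearrange. ∎

On the customary event $|N|_\infty\le\lambda$, we have $|T|\le p+s$, and the lemma reads
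$$\|\hat\Omega-\Omega_0\|_F\le\frac{4\lambda\sqrt{p+s}}{\underline k^{2}}\qquad\text{whenever }4\lambda\sqrt{p+s}\le\underline k .$$
With the concentration lemma quoted in [1], this already proves the theorem of [1]. We prove the concentration directly instead, which also gives the sharp constant.

### 3.2 The tail bound

This is the standard chi-squared Chernoff calculation.

**Lemma 2.** *Let $\kappa_{ij}=\sqrt{\sigma_{ii}\sigma_{jj}}+|\sigma_{ij}|$. For all $i,j$ and $t>0$,*
$$P\big(|N_{ij}|>\kappa_{ij}t\big)\le6\exp\Big(-\frac{nt^2}{2(1+t)}\Big).$$

*Proof.* Put $c=\sigma_{ij}$ and $g=\sqrt{\sigma_{ii}\sigma_{jj}}$. An orthogonal change of basis in $\mathbb R^n$ shows that $n\hat\Sigma$ has the law of $\sum_{l=1}^{n-1}X_lX_l^T$. The sum and difference of two standardized jointly Gaussian variables are independent. Hence $X_{li}X_{lj}-c$ has the law of
$$\tfrac12(c+g)(U^2-1)+\tfrac12(c-g)(V^2-1),$$
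with $U,V$ independent standard normals. For $|x|<1$,
$$\log\mathbb E\,e^{x(U^2-1)/2}=\frac{-x-\log(1-x)}2\le\frac{x^2}{4(1-|x|)}.$$
Now $nN_{ij}$ is distributed as a sum of $n-1$ independent copies of $X_{li}X_{lj}-c$, minus $c$. Since $|c|$ and $|c\pm g|$ are at most $\kappa_{ij}$,
$$\mathbb E\,e^{\pm\theta nN_{ij}/\kappa_{ij}}\le\exp\Big(1+\frac{n\theta^2}{2(1-\theta)}\Big)\qquad(0<\theta<1).$$
Apply Markov's inequality with $\theta=t/(1+t)$, and use $2e<6$. ∎

We always have $\kappa_{ij}\le2\bar k$. For $i\ne j$ we have
$$\kappa_{ij}\le\tfrac12(\sigma_{ii}+\sigma_{jj})+|\sigma_{ij}|\le\bar k,$$
because the middle expression equals $u^T\Sigma_0u$ for one of the unit vectors $u=(e_i\pm e_j)/\sqrt2$.

### 3.3 Proof of Theorem 1

Take $t=M\delta$ in Lemma 2, with $M\ge1$. Once $\delta\le1$, a union bound gives
$$P\big(|N|_\infty>2\bar kM\delta\big)\le6p^{2-M/4},\qquad\text{so}\qquad|N|_\infty=O_P(\delta).\tag{6}$$

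Next take $t=\sqrt2\,\delta$. For $i\neq j$,
$$P(|N_{ij}|>\lambda)\le6p^{-1/(1+t)}\le6p^{t-1}.$$
Here $p^t\to1$, because $t\log p\le t\sqrt p\le\sqrt2\,r_n$. Hence $\mathbb E|T|\le p+s+6p^{1+t}=O(p+s)$.

It follows that $\eta=O_P(r_n)=o_P(1)$. Since $\|\Omega_0\|\le1/\underline k$, Lemma 1 gives $\|\Delta\|_F\le2\eta/\underline k^2$ with probability tending to one. ∎

The proof covers bounded $p$ as well as $p\to\infty$.

## 4. Neither side condition can be omitted

Both examples have $\bar k=1$ and $\lambda=a\delta$ for a fixed $a>0$. Other values of $\bar k$ follow by scaling.

**Proposition 1 (the constant $\sqrt2$ is optimal).** *Let $a<\sqrt2$, $\Sigma_0=I$ and $s=0$. There is a sequence $n=n(p)$ along which $r_n\to0$ and $\|\Delta\|_F/r_n\to\infty$ in probability.*

*Proof.* Fix $b\in(a,\sqrt2)$, and let $B$ count the pairs $i<j$ with $|\hat\sigma_{ij}|>b\delta$. For fixed $p$ and $n\to\infty$, the variables $\sqrt n\,\hat\sigma_{ij}$, $i<j$, converge jointly to independent standard normals. So $B$ converges in law to a binomial variable with mean
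$$m_p=\binom p2P\big(|U|>b\sqrt{\log p}\big)=p^{2-b^2/2+o(1)}.$$
In particular, $m_p/p\to\infty$ as $p\to\infty$. By Chebyshev's inequality, this binomial variable is below $m_p/2$ with probability at most $4/m_p$. Choose an increasing sequence $n(p)\ge p^2$ such that $P(B<m_p/2)\le5/m_p$. Then $r_n\to0$.

By (2), $|W_{ij}|\ge|\hat\sigma_{ij}|-\lambda$. Therefore
$$\frac{\|W-I\|_F^2}{r_n^2}\ge\frac{2B(b-a)^2}{p}\to\infty\quad\text{in probability}.$$
Finally, $W-I=-W\Delta$, and $\|W\|\le2$ when $\|\Delta\|_F\le\frac12$. Thus $\|\Delta\|_F\ge\frac12\min\{1,\|W-I\|_F\}$, which proves the claim. ∎

**Proposition 2 (bounded $r_n$ is not enough).** *For every $a>0$ there is a sequence of models satisfying (A), with $[\underline k,\bar k]=[\frac13,1]$ and $p\to\infty$, such that $r_n\to12/a$ and*
$$P\Big(\|\Delta\|_F^2\ge\frac{p-20}{48}\Big)\to1 .$$

*Proof.* We construct a well-conditioned $\Omega_0$ in which about two thirds of the entries are negative. We then show that $\hat\Omega$ cannot have that many negative entries.

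Let $p=3^m$, index the coordinates by $x\in\mathbb F_3^m$, and set
$$\Omega_0=2I+C,\qquad C_{xy}=p^{-1/2}\cos(2\pi\,x\cdot y/3).$$
The symmetric matrix $C$ is the real part of the unitary Fourier matrix. So $\|C\|\le1$, and the spectrum of $\Omega_0$ lies in $[1,3]$. There are $\frac23p(p-1)$ ordered pairs with $x\cdot y\ne0$. Hence at least $\frac23p^2-\frac53p$ off-diagonal entries of $\Omega_0$ equal $-1/(2\sqrt p)$.

Take $s=p^2-p$ and $n=\lfloor a^2p^2\log p/144\rfloor$. Then $r_n\to12/a$ and $\lambda\ge12/p$.

Let $\mathbf 1$ be the all-ones vector. The variable $\mathbf 1^T\hat\Sigma\mathbf 1$ has the law of $(\mathbf 1^T\Sigma_0\mathbf 1)\chi^2_{n-1}/n$, so it is at most $2p$ with probability tending to one. Work on this event, and let $\nu$ be the number of negative entries of $\hat\Omega$. By (2),
$$0<\mathbf 1^TW\mathbf 1\le2p+\lambda(p^2-2\nu),\qquad\text{so}\qquad\nu<\frac{p^2}2+\frac p\lambda\le\frac7{12}p^2 .$$
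Thus at least $\frac1{12}p^2-\frac53p$ entries equal $-1/(2\sqrt p)$ in $\Omega_0$ and are nonnegative in $\hat\Omega$. Each contributes at least $1/(4p)$ to $\|\Delta\|_F^2$. ∎

## 5. The operator norm, and $p$ larger than $n$

The obstruction in Proposition 2 comes from $s$. With a slightly larger penalty, the dimension needs to be controlled only through $\log p$.

Let $D=\operatorname{diag}(\Sigma_0)^{1/2}$ and $\hat D=\operatorname{diag}(\hat\Sigma)^{1/2}$. The population and sample correlation matrices are $\Gamma=D^{-1}\Sigma_0D^{-1}$ and $\hat\Gamma=\hat D^{-1}\hat\Sigma\hat D^{-1}$. Let $\hat K$ solve (1) with $\hat\Gamma$ in place of $\hat\Sigma$, and put $\tilde\Omega=\hat D^{-1}\hat K\hat D^{-1}$.

**Theorem 2.** *Assume (A), $\sqrt{s+1}\,\delta\to0$ and $\lambda=O(\delta)$.*

*(a) If $\lambda\ge3\bar k\delta$, then $\|\hat\Omega-\Omega_0\|_F=O_P(r_n)$ and $\|\hat\Omega-\Omega_0\|=O_P(\sqrt{s+1}\,\delta)$.*

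*(b) If $\lambda\ge24\delta$, then $\|\tilde\Omega-\Omega_0\|=O_P(\sqrt{s+1}\,\delta)$.*

Part (b) is Theorem 2 of [1]. Part (a) combines Lemma 1 with the screening rule for isolated variables [12, Theorem 4; 13], which we verify below. Related bounds for the unmodified estimator appear in [9], under an irrepresentability condition, and in [14], for the off-diagonal entries.

*Proof of (a).* Let $T^-$ be the off-diagonal part of $T$. For large $n$, Lemma 2 with $t=3\delta\le1$ gives $P(|N_{ij}|>\lambda)\le6p^{-2}$ for $i\neq j$. Hence $\mathbb E|T^-|\le s+6$. Let $J$ be the set of indices occurring in $T^-$. Since $T^-$ is symmetric, $|J|\le|T^-|$.

Partition the indices into $J$ and singletons. The matrix $\Omega_0$ is block diagonal for this partition, and therefore so is $\Sigma_0$. Between different blocks we thus have $|\hat\sigma_{ij}|=|N_{ij}|\le\lambda$.

Consider the block-diagonal matrix whose $J$-block solves (1) for $\hat\Sigma_{JJ}$ and whose other diagonal entries are $1/\hat\sigma_{ii}$. It satisfies (2), with $Z_{ij}=-\hat\sigma_{ij}/\lambda$ between blocks. By strict convexity it equals $\hat\Omega$.

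If $J$ is nonempty, apply Lemma 1 to the $J$-block. The corresponding set has at most $2|T^-|=O_P(s+1)$ elements. With (6), this gives
$$\|\Delta_{JJ}\|_F=O_P(\sqrt{s+1}\,\delta).$$
The remaining blocks of $\Delta$ are the numbers $1/\hat\sigma_{ii}-1/\sigma_{ii}$. When $|N|_\infty\le\underline k/2$, they are all bounded in absolute value by $2|N|_\infty/\underline k^2=O_P(\delta)$. Both conclusions follow. ∎

*Proof of (b).* Put $R=D^{-1}ND^{-1}$. Then
$$\hat\Gamma_{ij}=\frac{\Gamma_{ij}+R_{ij}}{\sqrt{(1+R_{ii})(1+R_{jj})}}.$$
If $|R_{ij}|,|R_{ii}|,|R_{jj}|\le2t\le\frac12$, this gives $|\hat\Gamma_{ij}-\Gamma_{ij}|\le8t$. Since $\kappa_{ij}\le2\sqrt{\sigma_{ii}\sigma_{jj}}$, Lemma 2 yields
$$P\big(|\hat\Gamma_{ij}-\Gamma_{ij}|>8t\big)\le18\exp\Big(-\frac{nt^2}{2(1+t)}\Big)\qquad(0<t\le\tfrac14).$$

Apply Lemma 1 with $(\hat\Gamma,\Gamma)$ in place of $(\hat\Sigma,\Sigma_0)$. The target $K=\Gamma^{-1}=D\Omega_0D$ has the same support as $\Omega_0$, and $\|K\|\le\bar k/\underline k$. Taking $t=M\delta$ and $t=3\delta$ as before gives $|\hat\Gamma-\Gamma|_\infty=O_P(\delta)$ and $\mathbb E|T^-|\le s+18$.

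Both correlation matrices have unit diagonal, so $G_{ii}=0$ in (4). We may therefore replace $|T|$ by $|T^-|$ in $\eta$, and obtain
$$\|\hat K-K\|_F=O_P(\sqrt{s+1}\,\delta).$$
By (6), $\|\hat D^{-1}-D^{-1}\|=O_P(\delta)$. Comparing $\hat D^{-1}\hat K\hat D^{-1}$ with $D^{-1}KD^{-1}$ one factor at a time finishes the proof. ∎

## Appendix: the estimator is well defined

Almost surely $\hat\Sigma\succeq0$ has a positive diagonal. Choose $\tau\in(0,1]$ with $\tau|\hat\Sigma|_\infty\le\lambda$. Then $A=(1-\tau)\hat\Sigma+\tau\operatorname{diag}(\hat\Sigma)$ has smallest eigenvalue $\alpha>0$. If $\omega_1,\dots,\omega_p$ are the eigenvalues of $\Omega$, the objective in (1) is at least
$$\operatorname{tr}(A\Omega)-\log\det\Omega\ge\sum_i(\alpha\omega_i-\log\omega_i).$$
Its sublevel sets are therefore compact subsets of the positive definite cone, so a minimizer exists. It is unique because $-\log\det$ is strictly convex.
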